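# Equality, polarisation and cycles in a model with endogenous positional concerns

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an economy of altruistic dynasties in which envy rises with wealth inequality. Borissov and Hashimzade (2021) showed that, with Cobb-Douglas technology and logarithmic utility, it converges to an egalitarian or a polarised steady state according as initial envy is below or above a threshold. We determine the technologies under which convergence survives. Every equilibrium path converges, for all homothetic preferences and all productivity levels, if and only if capital income $kf'(k)$ is non-decreasing. With logarithmic utility and a uniform income tax the exact condition is that $k^2f'(k)$ be non-decreasing, which for CES technology means an elasticity of substitution of at least one half. In general the single threshold must be replaced by two, and higher initial inequality can lead to a more equal outcome.

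**JEL classification** D31, D91, E21, H31, O41

# 1 Introduction

People who compare their consumption with that of others have a reason to save less, and this reason is strongest for the poor. If comparisons also matter more in more unequal societies, inequality can feed on itself. Borissov and Hashimzade (2021, 2022), henceforth BH, built a growth model around this feedback. Their main result (Theorem 2; we follow the numbering of the 2021 version) says that when initial envy is below a threshold, wealth becomes equally distributed. When it is above the threshold, the initially richest dynasties come to own everything.

This result rests on two functional forms. With Cobb-Douglas technology and logarithmic utility, relative wealth evolves independently of the capital stock, and inequality moves in one direction forever. Outside this case accumulation and distribution interact. Inequality can change direction, the poor can lose their wealth and later rebuild it, and it is unclear whether the economy settles down at all.

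In this paper we allow a general neoclassical technology and any smooth homothetic preferences. We prove that every equilibrium path converges if capital income is non-decreasing in capital (Theorem 1). The limit is egalitarian or polarised according as long-run capital is above or below a critical level, which does not depend on envy. We also give two explicit thresholds for initial envy that predict the outcome (Theorem 2). In the economy of BH they coincide, and we recover their theorem.

It is natural to ask whether the restriction on technology can be removed. It cannot: whenever it fails, some preferences and productivity level generate a stable cycle (Theorem 3). For the logarithmic preferences of BH and a uniform income tax we go further, and show that the exact requirement is the weaker one that $k^2f'(k)$ be non-decreasing. Finally, we show that no single threshold works in general, and that the taxes considered by BH cannot always undo high initial inequality.

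# 2 Related Literature

The model, the treatment of bequests as a truncated affine function of inheritance, and the idea of following inequality monotonically along a path are due to BH and to Borissov (2016), where positional concerns are exogenous. Borissov and Kalk (2020) study a related economy with $AK$ technology and public debt. Borissov et al. (2025) prove convergence when two types of agents differ in family altruism, and Borissov et al. (2024) obtain polarisation from present-biased envy in a Ramsey model. In these papers the strength of envy does not respond to the distribution. The observation that the intercept of an affine saving function governs equalisation goes back to Stiglitz (1969).

Our conditions link this literature to the Ramsey model with borrowing constraints. There, Becker and Foias (1987) showed that monotone capital income yields convergence, and that cycles can occur without it. Becker et al. (2014) weakened the condition for the most patient household to own all capital eventually. We borrow the condition of Becker and Foias, but in their setting the long-run owner of capital is singled out by patience. Our agents have identical preferences, so the ownership pattern is itself path-dependent.

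Two mathematical ideas come from elsewhere. Lemma 4 is a special case of the theorem of Coppel (1955) on maps without two-cycles. Inequalities (15) are a multiplicative version of the descent lemma for gradient methods.

# 3 The Model

## 3.1 Firms

Competitive firms produce $f(k)$ per worker from capital per worker $k$. Any undepreciated capital is included in $f$.

**Assumption 1.** The function $f\ge0$ is continuous on $[0,\infty)$ and twice continuously differentiable on $(0,\infty)$, with $f'>0>f''$ and $f'(\infty)<1$.

## 3.2 Government

Gross capital income and wages are taxed at constant rates $\tau^s,\tau^w\in[0,1)$, and the revenue pays for public consumption. The after-tax return, wage, capital income and total income per head are

$$R(k)=(1-\tau^s)f'(k),\quad W(k)=(1-\tau^w)[f(k)-kf'(k)],\quad \Pi(k)=kR(k),\quad D=W+\Pi. \tag{1}$$

Thus $R$ is strictly decreasing, $W$ is positive and strictly increasing, and $\Pi(0+)=0$. With Cobb-Douglas technology public consumption is a constant share of output, as in BH.

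## 3.3 Households

There are $N\ge2$ dynasties of price-taking agents, each of whom lives for one period and has one heir. The agent of dynasty $j$ at time $t$ inherits $k_tx_t^j$, where the *distribution* $x_t\in\mathbb R^N_+$ has mean one. She divides her income $Y_t^j=W(k_t)+\Pi(k_t)x^j_t$ between consumption $c$ and a bequest $s\ge0$ so as to maximise

$$U\big(c-z_t\bar c_t,\;W(k_{t+1})+R(k_{t+1})s\big),\qquad z_t:=\frac{\gamma_t}{1+\gamma_t}. \tag{2}$$

Here $\bar c_t$ is average consumption and $\gamma_t=\gamma(x_t)$ is the degree of envy. The first argument has the subtractive form of Ljungqvist and Uhlig (2000).

**Assumption 2.** The function $U(e,y)$ is continuously differentiable on $\mathbb R^2_{++}$ with positive partial derivatives, and $U_e/U_y=\psi^{-1}(y/e)$ for an increasing homeomorphism $\psi$ of $(0,\infty)$.

Every such $\psi$ arises from some utility function, namely $U=\ln e+\int_1^{y/e}dv/(v+\psi^{-1}(v))$. Isoelastic utility gives $\psi(R)=(\delta R)^\varepsilon$ with $\varepsilon>0$. The *logarithmic* case $U=\ln e+\delta\ln y$ has $\psi(R)=\delta R$. It represents the preferences of BH, because $c+\gamma(c-\bar c)=(1+\gamma)(c-z\bar c)$.

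**Assumption 3.** As in BH, $\gamma(\cdot)\ge0$ is symmetric, continuous and strictly increasing in Lorenz inequality.

Let $\Gamma_n$ be the degree of envy when $n$ dynasties share all wealth equally, so that $\Gamma_1>\dots>\Gamma_N$. Put $h(k):=1/\psi(R(k))$, which is strictly increasing.

**Assumption 4.** Capital is sufficiently productive near zero:

$$1/R(0+)+(1+\Gamma_1)h(0+)<1. \tag{3}$$

This holds automatically if $f'(0+)=\infty$. The two conditions at the centre of the paper are the following.

**(C1)** The function $kf'(k)$ is non-decreasing.

**(C2)** Utility is logarithmic, $\tau^s=\tau^w$, and $k^2f'(k)$ is non-decreasing.

Under either of them $h\Pi$ is non-decreasing and $D$ is strictly increasing.

# 4 Equilibria

## 4.1 Existence and uniqueness

**Definition 1** *Given a state $(k_t,x_t)$ with $k_t>0$, a temporary equilibrium is a state $(k_{t+1},x_{t+1})$ with $k_{t+1}>0$ such that each bequest $k_{t+1}x^j_{t+1}$ maximises (2) at $\bar c_t=D(k_t)-k_{t+1}$. An equilibrium path is a sequence of temporary equilibria.*

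Write $[a]_+=\max\{a,0\}$, and let

$$\mu(k):=\frac1{1/R(k)+h(k)},\qquad Q(k):=k+h(k)\Pi(k)=\frac{\Pi(k)}{\mu(k)}.$$

The derivative of (2) in $s$ has the sign of $e-h(k_{t+1})y$. Optimal bequests therefore satisfy

$$Q(k_{t+1})x^j_{t+1}=[\Pi(k_t)x^j_t+b_t]_+, \tag{4}$$

$$b_t:=W(k_t)-z_t[D(k_t)-k_{t+1}]-h(k_{t+1})W(k_{t+1}). \tag{5}$$

Define $F(k,\gamma)$ and $P(k)$ by

$$F+(1+\gamma)h(F)D(F)=D(k),\qquad Q(P)=\Pi(k). \tag{6}$$

Here $F$ is next period's capital when no bequest constraint binds. Under (C1) or (C2) it is strictly increasing in $k$ and strictly decreasing in $\gamma$. The level $P$ is next period's capital when $b_t=0$, in which case the distribution does not change.

**Proposition 1** *Let $h\Pi$ be non-decreasing. For every state, (4)–(5) have a unique solution $(k_{t+1},x_{t+1})$. It is continuous in the state and satisfies $k_{t+1}<D(k_t)$. It is a temporary equilibrium if and only if $Y_t^j>z_t\bar c_t$ for all $j$, and there is no other. This inequality holds if $b_t\geq 0$, or if*

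$$W(k_t)>\frac{\Gamma_1}{1+\Gamma_1}\,[D(k_t)-F(k_t,\Gamma_1)]. \tag{7}$$

All proofs are collected in the Appendix. Condition (7) corresponds to the upper bound that BH impose on envy, and we do not need it. We call any sequence generated by (4)–(5) a *path* and prove our results for all paths, hence for all equilibrium paths.

## 4.2 Steady state

In this subsection (C1) or (C2) holds. By Assumptions 1 and 4, the strictly decreasing function $\mu$ equals one at a unique $k^*>0$. Consequently $P(k)-k$ has the sign of $k^*-k$. Moreover, $F(k,\gamma)-P(k)$ has the sign of $\gamma^*(k)-\gamma$, where

$$\gamma^*(k):=\frac{W(k)-h(P(k))\,W(P(k))}{h(P(k))\,D(P(k))}. \tag{8}$$

Suppose that $n$ dynasties share all wealth equally at two consecutive dates. With $m=n/N$ and $z=\Gamma_n/(1+\Gamma_n)$, averaging (4) gives $\Phi(k_{t+1})=\Psi(k_t)$, where

$$\Phi(k):=(1-mz)k+h(k)[\Pi(k)+mW(k)],\qquad \Psi(k):=(1-m)\Pi(k)+m(1-z)D(k). \tag{9}$$

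The function $\Phi$ is strictly increasing, and $\Psi>\Phi(0+)$ by (3). So we can put $G_n:=\Phi^{-1}\circ\Psi$. Let $\mathbf 1=(1,\dots,1)$.

**Proposition 2** *A state $(k,x)$ is stationary if and only if it is of one of the following types:*

- *egalitarian: $x=\mathbf 1$ and $k=F(k,\Gamma_N)$;*
- *polarised: $n<N$ dynasties share all wealth equally, and $k=G_n(k)<k^*$;*
- *critical: $k=k^*$ and $\gamma(x)=\gamma^*(k^*)$.*

## 4.3 Equilibrium Dynamics of Wealth Distribution

Number the dynasties so that

$$x_0^1=\dots=x_0^L>x_0^{L+1}\ge\dots\ge x_0^N.$$

We take $L<N$, since otherwise the path is the monotone recursion $k_{t+1}=F(k_t,\Gamma_N)$. Let $\hat x$ be the distribution in which the first $L$ dynasties share all wealth equally.

**Theorem 1** *Let (C1) or (C2) hold. Every path converges to a stationary state $(k_\infty,x_\infty)$ with $k_\infty>0$.*

*1) If $k_\infty>k^*$, then $x_\infty=\mathbf 1$ and $\|x_{t+1}-\mathbf 1\|/\|x_t-\mathbf 1\|\to\mu(k_\infty)<1$.*

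*2) If $k_\infty<k^*$, then $x_t=\hat x$ and $k_{t+1}=G_L(k_t)$ for all large $t$.*

*3) If $k_\infty=k^*$, then $\gamma(x_\infty)=\gamma^*(k^*)$.*

To predict which case occurs, let $\underline\gamma(k)$ and $\overline\gamma(k)$ be the minimum and the maximum of $\gamma^*(\cdot)$ on the segment joining $k$ and $k^*$.

**Theorem 2** *Let (C1) hold.*

*1) If $\gamma_0<\underline\gamma(k_0)$, then all dynasties leave positive bequests and inequality falls in every period, and case 1 of Theorem 1 obtains.*

*2) If $\gamma_0>\overline\gamma(k_0)$, then inequality never falls, the number of dynasties with positive wealth never rises, and case 2 of Theorem 1 obtains.*

*3) Suppose also that $D(k)/k$ is non-increasing, as it is when $\tau^s\le\tau^w$ or $f$ is Cobb-Douglas. Then case 1 obtains if and only if $\gamma_t<\underline\gamma(k_t)$ for some $t$, and case 2 if and only if $\gamma_t>\overline\gamma(k_t)$ for some $t$.*

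The two thresholds coincide at $k^*$. Critical steady states are therefore unstable: any small Lorenz improvement leads to equality, and any small worsening to polarisation.

**Remark 1** Let $f(k)=k^\alpha$. Then $\theta:=\Pi/D$ is constant, and (6) and (8) give

$$\gamma^*(k)=(1-\theta)\,\frac{\psi(R(P(k)))}{R(P(k))}. \tag{10}$$

With logarithmic utility this is the constant $\delta(1-\theta)$. In the notation of BH, $\xi=(1-\alpha)/\alpha$ and $\nu=(1-\tau^s)/(1-\tau^w)$, it equals their threshold $\delta\xi/(\xi+\nu)$. Also $G_n(k)=s(\Gamma_n,n/N,\nu)k^\alpha$, where $s(\cdot)$ is their savings rate. Parts 1 and 2 of Theorem 2 thus contain their theorem. In the case they leave out, $\gamma_0=\delta(1-\theta)$, we have $b_t=0$ and $x_t=x_0$ for all $t$, and $k_t\to k^*$.

Neither restriction on technology in Theorem 1 can be weakened. Both are unaffected by a change of productivity from $f$ to $Af$.

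**Theorem 3** *Let $f$ satisfy Assumption 1, with $f'(\infty)=0$.*

*1) Suppose that $kf'(k)$ is not non-decreasing. For any tax rates there are $A>0$, $N$, $U$ and $\gamma(\cdot)$ such that the economy with technology $Af$ has a locally asymptotically stable equilibrium cycle of period two.*

*2) Suppose that $k^2f'(k)$ is not non-decreasing. For any $\tau^s=\tau^w$ and $N\ge2$ there are $A>0$, $\delta$ and $\gamma(\cdot)$ such that the economy with technology $Af$ and logarithmic utility has an equilibrium cycle of period two.*

*These economies satisfy Assumptions 1–4, and their temporary equilibria are unique.*

**Remark 2** Let $\sigma$ be the elasticity of substitution and $\alpha(k)$ the capital share, so that $-kf''/f'=(1-\alpha(k))/\sigma$. Condition (C1) reads $\sigma\ge1-\alpha(k)$, and the technological part of (C2) reads $\sigma\ge(1-\alpha(k))/2$. For CES technology with $\sigma<1$, the share $\alpha(k)$ tends to zero as $k$ grows. The exact bounds in the CES family are therefore $\sigma\ge1$ and $\sigma\ge1/2$, respectively.

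# 5 Discussion

## 5.1 Path dependence

In Theorem 1 the level $k^*$ separates the limits of type 1 from those of type 2, so the former always have more capital. This lesson of BH does not depend on their functional forms. The existence of a single threshold does.

**Proposition 3** *There is an economy with Cobb-Douglas technology and $N=2$ in which two equilibrium paths start from the same capital stock and behave as follows. The path on which one dynasty initially owns everything converges to an egalitarian steady state. The path on which both dynasties initially own wealth becomes polarised.*

In this example the more unequal economy accumulates more slowly. It then lands at a capital stock where the incentive to save is strong enough for the poor to start leaving bequests. Hence the two thresholds in Theorem 2 cannot in general be merged into one.

## 5.2 The role of fiscal policy

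BH suggest that taxes can lead their economy to equality from any initial state. Consider their setting: $f(k)=k^\alpha$, utility is logarithmic, and public consumption is a fixed share $\phi<\min\{\alpha,1-\alpha\}$ of output. Tax rates are non-negative, balance the budget, and may vary over time. Let

$$\gamma^{**}:=\frac{(1+\delta)\alpha}{\alpha-\phi}-\frac{\delta\alpha}{1-\phi}-1.$$

**Proposition 4** *1) If $\gamma_0\ge\gamma^{**}$, then inequality never falls under any sequence of such taxes.*

*2) For any $\gamma_0\in(0,\gamma^{**})$ and $x_0\ne\mathbf 1$, there are a function $\gamma(\cdot)$ with $\gamma(x_0)=\gamma_0$ and a sequence of such taxes under which $x_t\to\mathbf 1$.*

For example, take $\alpha=1/3$, $\phi=1/10$ and $\delta=1/2$, and let $\gamma$ be $3/2$ times the Gini coefficient. All assumptions of BH hold, and $\gamma^{**}=181/189<1$. No tax sequence can then reduce inequality once the Gini coefficient has reached $2/3$.

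# 6 Conclusion

Long-run convergence in the economy with endogenous envy holds far beyond Cobb-Douglas technology and logarithmic utility. Monotone capital income is the exact condition when preferences range over the homothetic class, and monotonicity of $k^2f'(k)$ is the exact condition for logarithmic utility with a uniform tax. We have not determined the exact condition for logarithmic utility with unequal tax rates, where we prove convergence only under (C1). Non-homothetic preferences are also left for future work.

# Appendix

**Proof of Proposition 1.** Let $B(k')$ be the right-hand side of (5) with $k'$ in place of $k_{t+1}$. Averaging (4) gives

$$Q(k')-\frac1N\sum_j[\Pi(k_t)x_t^j+B(k')]_+=0.$$

The left-hand side is strictly increasing in $k'$, because $Q$ rises at rate at least $1$ and $B$ at rate at most $z_t<1$. It is positive at $k'=D(k_t)$, where $B\le W(k_t)$. As $k'\to0$, its limit is at most $h(0+)W(0+)-(1-z_t)D(k_t)$, which is negative by (3). So there is a unique root, and it is continuous in the state.

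An agent's problem has feasible points exactly when $Y^j_t>z_t\bar c_t$, and then (4) solves it. This inequality is clear from (5) if $b_t\ge0$. Finally, the averaged equation can be rewritten as

$$(1-z_t)\big[k_{t+1}+(1+\gamma_t)h(k_{t+1})D(k_{t+1})-D(k_t)\big]=\frac1N\sum_j[-\Pi(k_t)x^j_t-b_t]_+. \tag{11}$$

Hence $k_{t+1}\ge F(k_t,\gamma_t)\ge F(k_t,\Gamma_1)$, and (7) suffices. □

To prove Proposition 2 and Theorems 1 and 2 we need some preliminary results. The map (4) preserves the ranking of dynasties. Put

$$\eta_t:=[-\Pi(k_t)x_t^N-b_t]_+,\qquad \Delta^j_t:=\Pi(k_t)(x_t^j-x_t^{j+1}).$$

**Lemma 1** *Let (C1) or (C2) hold.*

*(i) $0\le k_{t+1}-F(k_t,\gamma_t)\le(1+\Gamma_1)\eta_t$. If $b_t\ge0$ or $x^N_{t+1}>0$, then $\eta_t=0$ and*

$$x_{t+1}-\mathbf 1=\frac{\Pi(k_t)}{Q(k_{t+1})}(x_t-\mathbf 1). \tag{12}$$

*(ii) The numbers $b_t$, $k_{t+1}-P(k_t)$, $F(k_t,\gamma_t)-P(k_t)$ and $\gamma^*(k_t)-\gamma_t$ have the same sign.*

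*(iii) Inequality falls if $b_t>0$, is unchanged if $b_t=0$, and does not fall if $b_t<0$.*

*(iv) $0\le\Delta^j_{t+1}\le\mu(k_{t+1})\Delta^j_t$, with equality on the right if $x^{j+1}_{t+1}>0$. For all $t$, $\Delta^L_t>0$ and $\gamma_t\le\Gamma_L$. Each ratio $\Delta^j_t/\Delta^L_t$ is non-increasing in $t$.*

*(v) The sequence $k_t$ stays in a compact subset of $(0,\infty)$.*

**Proof.** (i) This follows from (11) and (4).

(ii) The difference $Q(k_{t+1})-Q(P(k_t))$ is the average of $[\Pi(k_t) x_t^j+b_t]_+-\Pi(k_t) x_t^j$, so it has the sign of $b_t$. If $b_t\ge0$, then $F=k_{t+1}$. If $b_t<0$, then $F\le k_{t+1}<P$.

(iii) For $b_t\ge0$ use (12) and $Q(k_{t+1})=\Pi(k_t)+b_t$. For $b_t<0$, zero wealth stays zero, and $x^j_{t+1}/x_t^j$ is non-increasing in $j$ among the other dynasties. So $x^j_{t+1}-x_t^j$ changes sign at most once, from plus to minus, and no top share falls.

(iv) Multiply (4) by $\mu(k_{t+1})$ and take differences. The first $L$ dynasties remain equal, and their wealth is positive. This gives $\Delta_t^L>0$ and $\gamma_t\le\Gamma_L$. If $x_{t+1}^{L+1}>0$, then $\Delta^L$ is multiplied by $\mu(k_{t+1})$ and no other gap by more. Otherwise all the other gaps vanish.

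(v) We have $k_{t+1}<f(k_t)$, and $f(k)\le k$ for large $k$. Also, $F(k,\gamma)-k$ has the sign of

$$1-k/D(k)-(1+\gamma)h(k). \tag{13}$$

For $\gamma=\Gamma_1$ and small $k$ this is positive, by (3) and $k/D<1/R$. Now use $k_{t+1}\ge F(k_t,\Gamma_1)$ and the monotonicity of $F$. □

When $D(k)/k$ is non-increasing, as it is under (C2), expression (13) is strictly decreasing in $k$. Then $F(\cdot,\gamma)$ has a unique fixed point $\kappa(\gamma)$, which is continuous and decreasing in $\gamma$, and $F(k,\gamma)-k$ has the sign of $\kappa(\gamma)-k$.

**Proof of Proposition 2.** Stationarity means that $Q(k)x^j=[\Pi(k)x^j+b]_+$ for all $j$. If $k=k^*$, then $Q(k)=\Pi(k)$, and by Lemma 1 the state is stationary exactly when $\gamma(x)=\gamma^*(k^*)$. If $k\ne k^*$, all positive $x^j$ equal $b/(Q(k)-\Pi(k))$. So either $x=\mathbf 1$, or $b<0$, $k<k^*$ and (9) applies. The converse follows by substitution. □

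Call $t$ a *departure* if $x_t=\hat x\neq x_{t+1}$. At a departure $b_t>0$, so

$$k_{t+1}=F(k_t,\Gamma_L)>P(k_t). \tag{14}$$

Every path is in one of three regimes:

- (I) $x_t\ne\hat x$, that is, $x_t^{L+1}>0$, for all large $t$;
- (II) $x_t=\hat x$ for all large $t$;
- (III) there are infinitely many departures.

**Lemma 2** *(i) If $k_{T+1}\ge\max\{k_T,P(k_T),k^*\}$, then $k_t$ is non-decreasing from $T$ on.*

*(ii) In regime (I), if $k_t<k^*$ for all large $t$, then $k_t\to k^*$.*

**Proof.** (i) Here $b_T\ge0$, so $k_{T+1}=F(k_T,\gamma_T)$ and $\gamma_{T+1}\le\gamma_T$. Hence $k_{T+2}\ge F(k_{T+1},\gamma_{T+1})\ge k_{T+1}\ge P(k_{T+1})$, and the hypothesis holds again at $T+1$.

(ii) Eventually $\Delta^L_{t+1}=\mu(k_{t+1})\Delta^L_t$ with $\mu(k_{t+1})>1$. Since $\Delta_t^L$ is positive and bounded, $\mu(k_t)\to1$. □

**Lemma 3** *If $k_t$ converges, all conclusions of Theorem 1 hold.*

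**Proof.** If $k_\infty>k^*$, then $\mu(k_\infty)<1$ and all gaps tend to zero. So $x_t\to\mathbf 1$, and (12) gives the rate.

If $k_\infty<k^*$, then $k_{t+1}<P(k_t)$, and hence $b_t<0$, for large $t$. There are then no late departures, and Lemma 2(ii) excludes regime (I).

Let $k_\infty=k^*$, and let $x$ be a limit point of $x_t$. By continuity, the successor of $(k^*,x)$ has capital $k^*=P(k^*)$. So $\gamma(x)=\gamma^*(k^*)$ by Lemma 1(ii). The ratios $\Delta_t^j/\Delta^L_t$ converge, so all limit points lie on one ray $\{\mathbf 1+\lambda v:\lambda\ge0\}$ with $v\ne0$. As $\gamma$ is strictly increasing along this ray, $x_t$ converges.

In each case the limit is stationary by continuity. □

**Proof of Theorem 1 under (C1).** We show that $k_t$ converges. Now $P$ is non-decreasing, so $P(k)$ lies between $k$ and $k^*$. By Lemma 2(i) we may assume that $k_{t+1}<\max\{k_t,k^*\}$ for all $t$. Then either $k_t$ decreases forever, or $k_t<k^*$ for all large $t$. Consider the second case.

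In regime (I), apply Lemma 2(ii). In regime (II), $G_L$ is non-decreasing, so $k_t$ is eventually monotone.

In regime (III), let $T$ be a late departure. By (14), $k_{T+1}>P(k_T)>k_T$, and so $F(k_{T+1},\Gamma_L)>k_{T+1}$. Since $k_{t+1}\ge F(k_t,\Gamma_L)$ always, $k_t\ge k_{T+1}$ for all $t>T$. Thus $\liminf k_t\ge P(k_T)$. If $a$ is a limit point of the stocks at departures, then $a\ge\liminf k_t\ge P(a)$. This forces $a=k^*$, and then $k_t\to k^*$. □

We now assume (C2). Let $\beta:=\delta/(1+\delta)$. Then $h=1/(\delta R)$, $Q(k)=k/\beta$, $P=\beta\Pi$ and $D'=R$, and $kP(k)$ is non-decreasing. The function

$$V(k):=\beta D(k)-k$$

is strictly concave, with its maximum at $k^*$. For $a<c$, integrating $\beta D'(k)=kP(k)/k^2$ gives

$$\frac{P(a)}c\le\beta\,\frac{D(c)-D(a)}{c-a}\le\frac{P(c)}a. \tag{15}$$

Therefore

$$(c-a)\Big(\frac{P(a)}c-1\Big)\le V(c)-V(a)\le\beta[D(c)-D(a)]\Big(1-\frac a{P(c)}\Big). \tag{16}$$

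Write $G=G_L$. The product $\Phi\Psi$ is strictly increasing. Indeed, $\Phi D$ is strictly increasing, and so is $\Phi\Pi=(1-mz+1/\delta)k\Pi+mkW/\delta$.

**Lemma 4** *If $G(k)<k$, all iterates of $k$ are below $k$. If $G(k)>k$, all are above $k$. Every orbit of $G$ that stays in a compact subset of $(0,\infty)$ converges.*

**Proof.** Let $y_i=\Phi(G^i(k))$. Then $y_iy_{i+1}=(\Phi\Psi)(G^i(k))$ is a strictly increasing function of $y_i$. Suppose that $y_1<y_0$, and let $n\geq2$ be the first index with $y_n\ge y_0$. Let $i+1\le n-1$ be the first index with $y_{i+1}\le y_{n-1}$. Then $y_i>y_{n-1}$, so $y_iy_{i+1}>y_{n-1}y_n\ge y_{i+1}y_0$. Hence $y_i>y_0$, a contradiction. The second statement is symmetric.

Now take an orbit that is not eventually monotone. The terms followed by a rise increase to some $a$, and those followed by a fall decrease to some $c$. Both kinds of switch occur infinitely often, so $G(a)=c$ and $G(c)=a$. Then $(\Phi\Psi)(a)=(\Phi\Psi)(c)$, and $a=c$. □

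**Proof of Theorem 1 under (C2).** Again we show that $k_t$ converges. Lemma 4 settles regime (II). By Lemma 2(i) we may assume that

$$k_{t+1}<\max\{k_t,P(k_t),k^*\}\quad\text{for all }t. \tag{17}$$

Call $t$ a *slump* if $k_{t+1}<\min\{k_t,P(k_t),k^*\}$. By (16), (17) and the concavity of $V$, we have $V(k_{t+1})\ge V(k_t)$ unless $t$ is a slump. In particular, $V$ never falls when capital rises.

*Step 1: finitely many slumps.* Here $V(k_t)$ converges. If $k_t$ does not, it has exactly two limit points $a<k^*<c$, and it moves between them infinitely often in both directions. By (17), $P(a)\ge c$. As there are no late slumps, $P(c)\le a$. Since $aP(a)\le cP(c)$, we obtain $P(a)=c$.

Take a limit state $(a,x)$ whose successor has capital $c$. By Lemma 1, that successor is $(c,x)$, and $c=F(a,\gamma(x))$. The next capital stock is at least $F(c,\gamma(x))>c$. It is also a limit point of $k_t$, a contradiction.

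From now on there are infinitely many slumps. At a slump $b_t<0$, so $\gamma_{t+1}\ge\gamma_t$ and $F(k_{t+1},\gamma_{t+1})\le F(k_t,\gamma_t)\le k_{t+1}$. That is,

$$\kappa(\gamma_{t+1})\le k_{t+1}<k^*. \tag{18}$$

*Step 2: regime (I).* For large $t$,

$$\mu(k_{t+1})\Delta_t^j-\Delta^j_{t+1}=\Delta^L_{t+1}\Big(\frac{\Delta^j_t}{\Delta^L_t}-\frac{\Delta^j_{t+1}}{\Delta^L_{t+1}}\Big)\to0.$$

The sum of the left-hand sides over $j$ is $\mu(k_{t+1})\eta_t$, so $\eta_t\to0$. By Lemma 2(ii) we may assume that $k_t\ge k^*$ infinitely often.

Let $t$ be a slump, and let $T>t$ be the first date with $k_{T+1}\ge k^*$. If $\kappa(\gamma_r)\le k_r<k^*$, then $F(k_r,\gamma_r)\le k_r<P(k_r)$. Hence $\gamma_{r+1}\ge\gamma_r$ and $k_{r+1}\ge\kappa(\gamma_r)\ge\kappa(\gamma_{r+1})$. Induction from (18) gives $\gamma_T\ge\gamma_{t+1}$, and so

$$F(k^*,\gamma_{t+1})\ge F(k_T,\gamma_T)\ge k^*-(1+\Gamma_1)\eta_T.$$

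Thus $\liminf\kappa(\gamma_{t+1})\ge k^*$ along slumps, and by (18) $k_{t+1}\to k^*$ along slumps. Since $V$ falls only at slumps, $V(k_t)\to V(k^*)$, and $k_t\to k^*$.

*Step 3: regime (III), preliminaries.* We show that this regime is incompatible with infinitely many slumps. After a slump, (18) gives $\kappa(\Gamma_L)<k^*$ and $k_t\ge\kappa(\Gamma_L)$ forever. By (14), every later departure has $P(k_t)<k_{t+1}\le k_t$. Hence $k_t>k^*$, and so $k_{t+1}<k_t$.

After the first departure there are only two wealth levels, so $x_t=\mathbf 1+\lambda_t(\hat x-\mathbf 1)$ with $\lambda_t\in(0,1]$. Write $\gamma_t=g(\lambda_t)$, where $g$ is increasing, and let $m=L/N$. Subtracting the two equations (4) and using (11), we get

$$\lambda_{t+1}k_{t+1}=\lambda_tP(k_t)-\varphi(k_t,k_{t+1},\gamma_t),\qquad \varphi(k,k',\gamma):=\frac{m\beta}{1-m}\Big[h(k')D(k')-\frac{D(k)-k'}{1+\gamma}\Big]. \tag{19}$$

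Along the path $\varphi\ge0$, and $\varphi=0$ if $\lambda_{t+1}<1$. Define

$$u(k,\gamma):=D(k)\Big[\frac k{D(k)}+(1+\gamma)h(k)-1\Big],\qquad J(k,\lambda):=\beta\int_\lambda^1[u(k,g(l))]_+\frac{dl}l.$$

The function $[u]_+$ is non-decreasing in both arguments, so $J$ is non-decreasing in $k$. If $k'\ge F(k,\gamma)$, then $D(k)-D(k')\le u(k',\gamma)$, with equality when $k'=F(k,\gamma)$.

Suppose that $\lambda_{t+1}<1$ and $k_{t+1}<k_t$, and put $u_t:=u(k_{t+1},\gamma_t)=D(k_t)-D(k_{t+1})>0$. By (16), (19) and the monotonicity of $[u]_+$,

$$V(k_t)-V(k_{t+1})\le\beta u_t\Big(1-\frac{\lambda_t}{\lambda_{t+1}}\Big)\le\beta u_t\ln\frac{\lambda_{t+1}}{\lambda_t}\le J(k_{t+1},\lambda_t)-J(k_{t+1},\lambda_{t+1}). \tag{20}$$

This holds whichever of $\lambda_t$ and $\lambda_{t+1}$ is larger.

*Step 4: the spell after a departure.* Take a late departure and relabel it as date $0$. Let $\lambda_1,\dots,\lambda_T<1=\lambda_{T+1}$, and let $n\ge T+1$ be the next departure. Put $E:=V(k_1)-J(k_1,\lambda_1)$. The first and last inequalities in (20) at $t=0$ give

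$$E\ge V(k_0)+\beta u_0\Big(\ln\lambda_1+\frac1{\lambda_1}-1\Big)\ge V(k_0). \tag{21}$$

Let $\underline k_t:=\min\{k_1,\dots,k_t\}$. We claim that

$$V(k_t)\ge V(\underline k_t)\ge E+J(\underline k_t,\lambda_t),\qquad 1\le t\le T. \tag{22}$$

The first inequality follows by induction, because $V$ is concave and does not fall when capital rises. The second is an equality at $t=1$. Suppose that it holds up to $t<T$.

If $k_{t+1}<\underline k_t$, then (20) gives

$$V(k_{t+1})-J(k_{t+1},\lambda_{t+1})\ge V(k_t)-J(k_{t+1},\lambda_t)\ge V(\underline k_t)-J(\underline k_t,\lambda_t)\ge E.$$

Otherwise $\underline k_{t+1}=k_r$ for some $1\le r\le t$. Then $F(k_r,\gamma_r)=k_{r+1}\ge k_r$, so $u(k_r,g(l))\le0$ for $l\le\lambda_r$. Hence $J(k_r,\lambda_{t+1})\le J(k_r,\lambda_r)$, and (22) at $r$ gives (22) at $t+1$.

*Step 5: $V(k_n)\ge E$.* The set $S:=\{k:V(k)\ge E\}$ is an interval containing $\underline k_T$, $k_T$ and $k^*$. Suppose that $k_n\notin S$. Since $k_n>k^*$, it lies above $S$.

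From $T+1$ to $n$ capital follows $G$. Let $k_{T+1}<\dots<k_p$ be the maximal initial increasing run, with $p\le n$. By Lemma 4, $k_p\ge k_n$, so $k_p$ also lies above $S$. As $V$ does not fall when capital rises, no term of the run is in $S$, and $k_{T+1}<k_T$. So the run starts below $S$ and jumps over it. It therefore has consecutive terms $a$ and $c=G(a)$, neither in $S$, with

$$k_{T+1}\le a<\underline k_T\le k_T<c,\qquad c>k^*.$$

Put $\varphi_1:=\varphi(k_T,a,\gamma_T)$ and $\varphi_2:=\varphi(a,c,\Gamma_L)=P(a)-c\ge0$. Since $\varphi$ is increasing in its second argument, (19) gives $\varphi_1\ge0$ and $a+\varphi_1\ge\lambda_TP(k_T)$. Next,

$$\frac{\varphi(k,k',\gamma)}{k'}=\frac{m\beta}{1-m}\Big[\frac{\beta D(k')}{\delta P(k')}-\frac{D(k)/k'-1}{1+\gamma}\Big].$$

We have $D(a)<D(c)$, $P(a)\ge c>P(c)$, $D(k_T)/a>D(a)/c>1$ and $\gamma_T\le\Gamma_L$. Therefore $\varphi_1/a\le\varphi_2/c$.

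Since $a\ge k_{T+1}\ge F(k_T,\gamma_T)$, we have $D(k_T)-D(a)\le u(a,\gamma_T)$. Together with (15), (16) and $1-\lambda_T\le-\ln\lambda_T$, this yields

$$V(k_T)-V(a)\le\beta[D(k_T)-D(a)]\Big(1-\lambda_T+\frac{\varphi_1}{P(k_T)}\Big)\le J(a,\lambda_T)+(k_T-a)\frac{\varphi_1}a.$$

On the other hand, (16) gives

$$V(c)-V(a)\ge(c-a)\frac{\varphi_2}c\ge(k_T-a)\frac{\varphi_1}a.$$

Hence $V(c)\ge V(k_T)-J(\underline k_T,\lambda_T)\ge E$ by (22). This contradicts $c\notin S$.

*Step 6: conclusion.* Let $q_i>k^*$ be the capital stocks at successive late departures, and $E_i$ the corresponding values of $E$. By (21) and Step 5, $V(q_i)\le E_i\le V(q_{i+1})$. So $q_i$ decreases to some $q\ge k^*$, and $E_i\to V(q)$.

Let $a:=F(q,\Gamma_L)<q$. Along the departures, $u_0\to D(q)-D(a)>0$ and $\lambda_1\to P(q)/a$. Then (21) forces $P(q)=a$, whence $G(q)=a$ and $E_i\to V(a)$. So $V(a)=V(q)$, and $a<k^*$.

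At the state $(a,\hat x)$ we have $F(a,\Gamma_L)<a<P(a)$, so $b<0$. By continuity, for large $i$ the spell of Step 4 has $T=1$, and $k_2\to G(a)$. By Lemma 4, $G(a)<q$. The orbit of $k_2$ under $G$ reaches $q_{i+1}\ge q$. By Lemma 4 again, its initial increasing run contains a point of $[k_2,q)$ whose image is at least $q$. In the limit there is $c\in[G(a),q]$ with $G(c)\ge q$, and so $(\Phi\Psi)(c)\ge\Phi(c)\Phi(q)$.

If $c>a$, this exceeds $\Phi(a)\Phi(q)=(\Phi\Psi)(q)$. If $c\le a$, it exceeds $\Phi(G(a))\Phi(a)=(\Phi\Psi)(a)$. Both contradict the monotonicity of $\Phi\Psi$. □

**Proof of Theorem 2.** Let $I_t$ be the smallest interval containing $k^*,k_0,\dots,k_t$. Under (C1), $P(I_t)\subset I_t$.

1) We show by induction that $F(\cdot,\gamma_t)>P$ on $I_t$. For $t=0$ this is the hypothesis. If it holds at $t$, then $b_t>0$, $\gamma_{t+1}<\gamma_t$ and $k_{t+1}=F(k_t,\gamma_t)>P(k_t)\ge\min I_t$. The inequality persists on $I_t$. Any $k\in I_{t+1}\setminus I_t$ satisfies $\max I_t<k\le k_{t+1}$, so

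$$F(k,\gamma_{t+1})>F(k_t,\gamma_t)=k_{t+1}\ge k>P(k).$$

Thus $b_t>0$ for all $t$, and $k_\infty\ge P(k_\infty)$, that is, $k_\infty\ge k^*$. Case 3 is excluded because $\gamma_t\le\gamma_0<\gamma^*(k^*)$.

2) Similarly, $F(\cdot,\gamma_t)<P$ on $I_t$. Indeed, this gives $b_t<0$, $\gamma_{t+1}\ge\gamma_t$ and $k_{t+1}<P(k_t)\le\max I_t$. For $k_{t+1}\le k<\min I_t$,

$$F(k,\gamma_{t+1})<F(k_t,\gamma_t)\le k_{t+1}\le k<P(k).$$

Thus $b_t<0$ for all $t$, zero wealth stays zero, and $k_\infty\le k^*$. Case 3 is excluded because $\gamma_t\ge\gamma_0>\gamma^*(k^*)$.

3) Sufficiency follows by restarting the path at $t$. In case 1, $k_\infty=\kappa(\Gamma_N)>k^*$. On $[k^*,k_\infty]$ we then have $F(k,\Gamma_N)\ge k\ge P(k)$, with at least one inequality strict, so $\Gamma_N<\underline\gamma(k_\infty)$. In case 2, $\kappa(\Gamma_L)\le k_\infty<k^*$, and in the same way $\Gamma_L>\overline\gamma(k_\infty)$. By continuity these inequalities hold along the path for large $t$. □

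**Proof of Theorem 3.** 1) Take an interval $[k_-,k_+]$ on which $kf'(k)$ is strictly decreasing, and an interior point $k^\circ$. Let $w,\pi,d$ denote $W,\Pi,D$ at $A=1$, and put $z:=w(k^\circ)/(2d(k^\circ))$. Choose $a<c$ in $(k_-,k_+)$ so close to $k^\circ$ that, for $(k,k')=(a,c)$ and $(k,k')=(c,a)$,

$$0<w(k)-zd(k)<w(k')\pi(k)/\pi(k').$$

With $m=1/N$, define $h(a)$ and $h(c)$ by

$$h(k')=\frac{(1-m)\Pi(k)+m(1-z)D(k)-(1-mz)k'}{\Pi(k')+mW(k')}.$$

As $A,N\to\infty$, $h(k')\to\pi(k)/\pi(k')$. Fix $A$ and $N$ so large that $R(0+)>2$ and, for both pairs,

$$0<h(a)\Pi(a)<h(c)\Pi(c),\qquad 0<W(k)-z[D(k)-k']<h(k')W(k'). \tag{23}$$

Extend $h\Pi$ to a positive, strictly increasing, piecewise linear function on $[k_-,k_+]$ with $h(k_-)\le1/4$. Its slopes near $a$ and $c$ can be as large as we wish. Since $\Pi$ decreases on this interval, $h$ increases there. On each side of the interval, continue $h$ as a constant multiple of $1/R$. Then $h\Pi$ is increasing everywhere, and $\psi(R(k))=1/h(k)$ defines a function as in Assumption 2, extended linearly beyond $R(0+)$ if necessary. Choose any $\gamma(\cdot)$ with $\Gamma_1=z/(1-z)<1$. Then (3) holds.

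Let one dynasty own all wealth. By construction $G_1(a)=c$ and $G_1(c)=a$. By (23), at both states $b<0$ and the poor can afford the reference consumption. So this is an equilibrium cycle, and Proposition 1 gives uniqueness.

Since $b<0$, every nearby state becomes exactly polarised in one period, and capital then follows $G_1$. The function $\Psi$ is smooth and independent of $h$, while $\Phi$ rises at least as fast as $h\Pi$. With sufficiently large slopes, $G_1$ is therefore a contraction near $a$ and $c$, and the cycle is stable.

2) Take $k^\circ$ at which $k^2f'(k)$ has a negative derivative. Choose $A$ so that $R(k^\circ)>1$ and $R(0+)>R(k^\circ)+1$. For $a<c$ close to $k^\circ$, define $\beta=\delta/(1+\delta)$ by $\beta^2R(a)R(c)=1$, and let

$$1+\gamma_a:=\delta R(c)\frac{D(a)-c}{D(c)},\qquad 1+\gamma_c:=\delta R(a)\frac{D(c)-a}{D(a)}.$$

Then $F(a,\gamma_a)=c$, $F(c,\gamma_c)=a$ and $\gamma_a<\gamma_c$. As $a,c\to k^\circ$, we have $1+1/\delta\to R(k^\circ)$, and both $\gamma_a/\delta$ and $\gamma_c/\delta$ tend to $W(k^\circ)/D(k^\circ)\in(0,1)$. Moreover,

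$$\rho:=\frac{P(a)}c=\frac a{P(c)}=\Big(\frac{a^2R(a)}{c^2R(c)}\Big)^{1/2}>1.$$

Take a strictly positive distribution $x_c\ne\mathbf 1$, and put $x_a:=\mathbf 1+(x_c-\mathbf 1)/\rho$. Let $\gamma$ be a continuous, strictly increasing, non-negative function of the Gini coefficient with $\gamma(x_a)=\gamma_a$, $\gamma(x_c)=\gamma_c$ and $\Gamma_1<\delta$. Then (3) holds, because $2+1/\delta<R(0+)$. By (12), the states $(a,x_a)$ and $(c,x_c)$ succeed each other in (4)–(5). All bequests are positive, so this is an equilibrium cycle, and Proposition 1 gives uniqueness. □

**Proof of Proposition 3.** Write $\psi(R(k))=\delta(k)R(k)$. Then $Q(k)=k(1+1/\delta(k))$, and $\gamma^*(k)=(1-\theta)\delta(P(k))$ by (10). Begin with a constant $\delta_0<1$. Fix $k_0<k^*$ and let $p:=P(k_0)<k^*$.

Take $\delta_1\in(\delta_0,1)$. Put $\beta_1:=\delta_1/(1+\delta_1)$ and $\Gamma_1:=(1-\theta)\delta_1$, and pick $\gamma'\in((1-\theta)\delta_0,\Gamma_1)$. At the state $(k_0,(2,0))$, the degrees of envy $\Gamma_1$ and $\gamma'$ both give $b_0<0$. The resulting capital stocks, $a$ and $c$ respectively, satisfy $a<c<p$.

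Let $q:=\beta_1\Pi(a)$. As $\delta_1\downarrow\delta_0$, $q\to P(p)>p$. So we may fix $\delta_1$ with $q>p$ and $\delta_1R(q)<\delta_0R(p)$. Pick $q'\in(q,\beta_1\Pi(c))$.

Now change $\delta(\cdot)$ continuously on $(p,\infty)$. On $[p,q]$ let it rise as a power function from $\delta_0$ to slightly above $\delta_1$. Beyond $q$ let it decrease strictly, pass through $\delta_1$ at $q'$, and stay above $\delta_0$. Then $\delta(k)R(k)$ is still strictly decreasing, so Assumption 2 holds. The two first steps above are unaffected, and $k^*$ remains above $p$. For the new function $Q$,

$$Q(q)<\Pi(a)<Q(q')<\Pi(c).$$

Hence $\gamma^*(a)>\Gamma_1$, while $\gamma^*(k)<\Gamma_1$ whenever $\Pi(k)>Q(q')$. Also $\gamma^*\ge(1-\theta)\delta_0$ everywhere.

The path from $(2,0)$ has $k_1=a$ and $b_1>0$, so $x_2=(1+\lambda_2,1-\lambda_2)$ with $\lambda_2<1$. Choose $\lambda\in(\lambda_2,1)$ so close to one that the state $(k_0,(1+\lambda,1-\lambda))$, with envy $\gamma'$, is followed by $x_1=(2,0)$ and a stock $k_1<p$ with $\Pi(k_1)>Q(q')$.

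Finally, choose $\gamma(\cdot)$ equal to $\Gamma_1$ at $(2,0)$, equal to $\gamma'$ at $(1+\lambda,1-\lambda)$, and below $(1-\theta)\delta_0$ at $x_2$. Part 1 of Theorem 2 applies to the first path from date 2, and part 2 applies to the second path from date 1. Both are equilibrium paths, since $\Gamma_1<1-\theta$ implies (7). □

**Proof of Proposition 4.** Here $D(k)=(1-\phi)k^\alpha$, and the after-tax capital share $\theta_t$ ranges over

$$[\underline\theta,\overline\theta]=\Big[\frac{\alpha-\phi}{1-\phi},\ \frac\alpha{1-\phi}\Big].$$

Parts (i)–(iii) of Lemma 1 concern a single period. They remain valid when the functions evaluated at $k_{t+1}$ carry the tax rates of period $t+1$. Now (6) gives

$$F=\frac{\delta\theta_{t+1}D(k_t)}{1+\gamma_t+\delta\theta_{t+1}},\qquad P=\frac{\delta\theta_tD(k_t)}{1+\delta}.$$

So $b_t$ has the sign of

$$\theta_{t+1}\Big(\frac{1+\delta}{\theta_t}-\delta\Big)-1-\gamma_t.$$

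The maximum of this expression is $\gamma^{**}-\gamma_t$, attained at $\theta_t=\underline\theta$ and $\theta_{t+1}=\overline\theta$. Part 1 follows by induction.

For part 2, set $\theta_0=\underline\theta$ and $\theta_t=\overline\theta$ for $t\ge1$. Then $b_0>0$. So $x_1$, which depends on $\gamma(\cdot)$ only through $\gamma_0$, is strictly more equal than $x_0$. Choose $\gamma$ as an increasing function of the Gini coefficient with $\gamma(x_0)=\gamma_0$ and $\gamma(x_1)<\delta(1-\overline\theta)$, and apply Theorem 2 from date 1. □

# References

Becker, R. A., Dubey, R. S., Mitra, T. (2014) On Ramsey equilibrium: capital ownership pattern and inefficiency. *Economic Theory*, 55, 565–600.

Becker, R. A., Foias, C. (1987) A characterization of Ramsey equilibrium. *Journal of Economic Theory*, 41, 173–184.

Borissov, K. (2016) The rich and the poor in a simple model of growth and distribution. *Macroeconomic Dynamics*, 20, 1934–1952.

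Borissov, K., Bosi, S., Ha-Huy, T., Pakhnin, M. (2025) Heterogeneous bequests and social inequalities. *Macroeconomic Dynamics*; also CESifo Working Paper 10717.

Borissov, K., Hashimzade, N. (2021) Fiscal policy and inequality in a model with endogenous positional concerns. arXiv:2107.00410.

Borissov, K., Hashimzade, N. (2022) Fiscal policy and inequality in a model with endogenous positional concerns. *Journal of Mathematical Economics*, 103, 102765.

Borissov, K., Kalk, A. (2020) Public debt, positional concerns, and wealth inequality. *Journal of Economic Behavior and Organization*, 170, 96–111.

Borissov, K., Pakhnin, M., Wendner, R. (2024) Present-biased envy, inequality, and growth. CESifo Working Paper 11090.

Coppel, W. A. (1955) The solution of equations by iteration. *Proceedings of the Cambridge Philosophical Society*, 51, 41–43.

Ljungqvist, L., Uhlig, H. (2000) Tax policy and aggregate demand management under catching up with the Joneses. *American Economic Review*, 90, 356–366.

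Stiglitz, J. E. (1969) Distribution of income and wealth among individuals. *Econometrica*, 37, 382–397.
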